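\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\providecommand\ufootnote[1]{{\let\thefootnote\relax\footnote[0]{#1}}}

\newcommand{\ec}{\mathcal E}
\newcommand{\bc}{\mathcal B}
\newcommand{\nc}{\mathcal N}
\newcommand{\ac}{\mathcal A}
\newcommand{\oc}{\mathcal O}
\newcommand{\qc}{\mathcal Q}
\newcommand{\cb}{\mathbb C}
\newcommand{\zb}{\mathbb Z}
\newcommand{\opa}{\overline\partial}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Separation of the Dolbeault cohomology\\ of concave-convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\ufootnote{\hskip-0.6cm {\it 2020 A.M.S. Classification}: 32F10, 32C35, 32W05.
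\newline {\it Key words}: Dolbeault cohomology, closed range, $q$-convexity,
$q$-concavity, Hartogs phenomenon.}

We determine when the Dolbeault cohomology of a complex manifold with both
concave and convex ends is Hausdorff in the critical degree. This property,
also called separation, says that $\opa$ has closed range. It is the hypothesis
on which Serre duality rests.

A smooth real function on an $n$-dimensional complex manifold is
\emph{$q$-convex} if its Levi form has at least $n-q+1$ positive eigenvalues.
Let $1\leq r\leq n-1$. We call $X$ \emph{concave-convex of type $r$} if it is
given with a smooth proper map
$$\rho:X\to(-2,+\infty)$$
which is $(n-r)$-convex on $\{\rho\leq-1\}$ and $r$-convex on $\{\rho\geq0\}$.
Either set may be empty. Up to the normalization of $\rho$, this means that $X$
has finitely many ends, each of them $(n-r)$-concave or $r$-convex. We write
$U=\{\rho>0\}$ for the resulting neighborhood of the convex ends.

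Let $E$ be a holomorphic vector bundle on $X$. When there is no concave end,
$H^r(X,E)$ is finite dimensional, hence Hausdorff, by a theorem of A.~Andreotti
and H.~Grauert \cite{AG}. When there is no convex end, it is Hausdorff by a
theorem of A.~Andreotti and E.~Vesentini \cite{AV}. Spaces with ends of both
kinds were studied by J.-P.~Ramis \cite{Ra}, and C.~Laurent-Thi\'ebaut and
J.~Leiterer \cite{LL2} proved that the two theorems can be combined when
$r>n/2$: in that case $H^{p,r}(X)$ is Hausdorff for all $p$. (In their notation
$r=n-q$ and the condition is $q<n/2$.) For $r\leq n/2$ they note that separation
holds if the concave ends can be filled in, and that it fails for H.~Rossi's
example \cite{Ro}, where $n=2$ and $r=1$. M.~Brumberg and J.~Leiterer \cite{BL}
later showed that a two-dimensional strictly pseudoconvex corona with Hausdorff
$H^1$ can be filled in. To our knowledge, the range $r\leq n/2$ has remained
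open in every dimension $n\geq3$, with neither a counterexample nor a criterion
for separation. We give both.

In the first part we show that separation in this range is governed by the
Hartogs phenomenon in degree $r-1$.

\begin{thm}\label{criterion}
Let $X$ be an $n$-dimensional concave-convex manifold of type $r$, where
$1\leq r\leq n/2$, and let $E$ be a holomorphic vector bundle on $X$. Then
$H^r(X,E)$ is Hausdorff if and only if the following two conditions hold:

(a) $H^r(U,E)$ is Hausdorff;

(b) the restriction map $H^{r-1}(X,E)\to H^{r-1}(U,E)$ has finite dimensional
cokernel.

\noindent If $r<n/2$, condition (a) always holds, so that separation is
equivalent to (b).
\end{thm}

It follows that, in the known result on filled ends, the embedding of $X$ into
an $r$-convex manifold may be replaced by any holomorphic map that identifies
the convex ends (Corollary \ref{map}). For $r=1$, $n\geq3$ and $X$ connected, it
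also follows that $H^1(X,\oc)$ is Hausdorff exactly when every holomorphic
function on $U$ extends to $X$ (Corollary \ref{hartogs}).

In the second part we show that (b) can fail for every pair $(n,r)$ in the
range. The bound of \cite{LL2} is therefore sharp in every dimension.

\begin{thm}\label{example}
For all integers $n,r$ with $1\leq r\leq n/2$, there is a connected
$n$-dimensional complex manifold $X$ with exactly two ends, one $(n-r)$-concave
and one $r$-convex, such that $H^{p,r}(X)$ is not Hausdorff for any $p$ with
$0\leq p\leq n$. For $r=1$ the convex end is the exterior of a ball in $\cb^n$.
\end{thm}

As in Rossi's example, the obstruction comes from a double covering branched
along a real submanifold of codimension two. Ours lies in a vector bundle over
an abelian variety, whose curvature supplies the required Levi eigenvalues at
both ends.

\section{Separation and extension of cohomology classes}\label{s1}

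Throughout this section $X$ is an $n$-dimensional concave-convex manifold of type
$r$, not necessarily connected, with $1\leq r\leq n/2$, and $E$ is a holomorphic
vector bundle on $X$. We fix Hermitian metrics on $X$ and $E$, and put
$U_c=\{\rho>c\}$, so that $U=U_0$. For an open set $\Omega\subset X$, we denote by
$\ec^j(\Omega)$ the Fr\'echet space of smooth $E$-valued $(0,j)$-forms and by
$Z^j(\Omega)$ the subspace of $\opa$-closed forms. Forms of negative degree are
zero. The group $H^j(\Omega,E)=Z^j(\Omega)/\opa\ec^{j-1}(\Omega)$ is Hausdorff if
and only if $\opa\ec^{j-1}(\Omega)$ is closed. By the open mapping theorem, this
is the case whenever the group is finite dimensional.

\subsection{Classical results}

We shall use three known results. The first belongs to Andreotti--Grauert theory;
see \cite{AG} or \cite[\S15]{HL} for (i), and \cite{AG,Ra} for (ii).

\begin{thm}\label{AG}
Let $\Omega$ be an $n$-dimensional complex manifold,
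$\sigma:\Omega\to(0,+\infty)$ a proper $q$-convex function and $E$ a holomorphic
vector bundle on $\Omega$.

(i) For $c>0$ and $j\leq n-q-1$, the restriction map
$H^j(\Omega,E)\to H^j(\{\sigma>c\},E)$ is bijective.

(ii) For $q\leq j\leq n-q-1$, the group $H^j(\Omega,E)$ is finite dimensional.
\end{thm}

Part (ii), with $\Omega=U$ and $q=j=r$, proves the last assertion of Theorem
\ref{criterion}. Since $r-1\leq n-r-1$, part (i) shows that
\begin{equation}\label{inv}
H^{r-1}(U_c,E)\longrightarrow H^{r-1}(U_{c'},E)
\quad\hbox{is bijective for }0\leq c\leq c'.
\end{equation}

The second result is the basic estimate for the $\opa$-Neumann problem
\cite{Ho,FK}. A smooth boundary satisfies condition $Z(j)$ at a point if its Levi
form has there at least $n-j$ positive or at least $j+1$ negative eigenvalues.

\begin{thm}\label{Z}
Let $V$ be a relatively compact open set with smooth boundary in a Hermitian
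manifold. Let $\opa$ be the maximal $L^2$ realization on $V$, for forms with
values in a Hermitian holomorphic bundle, and let $\opa^*$ be its Hilbert
adjoint. If $K\subset\overline V$ is compact and $Z(j)$ holds at every point of
$K\cap\partial V$, then
$$\|u\|_{W^{1/2}(V)}\leq C\big(\|u\|+\|\opa u\|+\|\opa^*u\|\big)$$
for all $(p,j)$-forms $u\in\Dom\opa\cap\Dom\opa^*$ supported in $K$.
\end{thm}

The third is the existence of a parametrix for an elliptic complex \cite{AB}. On
any open set $\Omega\subset X$ there are linear operators $P$ and $R$, acting on
$E$-valued currents of type $(0,\bullet)$, such that
\begin{equation}\label{param}
u=\opa Pu+P\opa u+Ru.
\end{equation}
Here $P$ lowers the degree by one and acts continuously on smooth forms, and $R$
has a smooth kernel. Both kernels are properly supported, and their supports can
be taken in any given neighborhood of the diagonal.

\subsection{The Cauchy--Riemann equation with support conditions}

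We first solve $\opa$ with forms that vanish on the convex ends. For $c\geq0$, set
$$\bc_c(X)=\big\{\opa w~\big|~w\in\ec^{r-1}(X),\ \opa w=0\hbox{ on }U_c,\
w=0\hbox{ on }U_{c'}\hbox{ for some }c'\big\}.$$
Our aim is to prove that this space is closed. Separation theorems with support
conditions of this kind are studied in \cite{LL1,LL2}. We give a direct proof of
the statement we need, by means of a mixed boundary value problem of the type
considered on annuli in \cite{LiS}.

Let $a\in(-2,-1)$ and $b>0$ be regular values of $\rho$, and put
$V=\{a<\rho<b\}$. Let $L^j_{a,b}$ be the Hilbert space of square integrable
$E$-valued $(0,j)$-forms on $U_a$ that vanish on $U_b$. We identify it with
$L^2_{0,j}(V,E)$. Let $T$ be the operator $\opa$, taken in the sense of currents on
$U_a$, with domain $\{u\in L^j_{a,b}~|~\opa u\in L^{j+1}_{a,b}\}$. It is closed and
densely defined, and $T\circ T=0$.

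\begin{lem}\label{mixed}
The operator $T:L^{r-1}_{a,b}\to L^r_{a,b}$ has closed range, and the complex
$(L^\bullet_{a,b},T)$ has finite dimensional cohomology in degree $r-1$.
\end{lem}
\begin{proof}
By \cite[\S1.1]{Ho}, it suffices to show that the forms $u\in\Dom T\cap\Dom T^*$ of
degree $r-1$ with $\|u\|+\|Tu\|+\|T^*u\|\leq1$ make up a relatively compact subset
of $L^2$. By Rellich's lemma, it is enough to bound them in $W^{1/2}(V)$. Choose a
smooth real function $\zeta$ equal to $1$ near $\{\rho\leq a\}$ and to $0$ near
$\{\rho\geq b\}$. On $V$, the form $T^*u$ is given by the formal adjoint
$\vartheta$ of $\opa$.

If $g$ lies in the domain of the maximal $\opa$ on $V$, then $\zeta g\in\Dom T$ and
$$(\opa g,\zeta u)=(\zeta g,T^*u)-(\opa\zeta\wedge g,u).$$
Hence $\zeta u\in\Dom\opa\cap\Dom\opa^*$, with bounded graph norm. Along
$\{\rho=a\}$ the Levi form of $\rho$ has at least $r+1$ positive eigenvalues, so
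that of $\partial V$ has at least $r$ negative ones. This is condition $Z(r-1)$,
and Theorem \ref{Z} bounds $\zeta u$ in $W^{1/2}$.

The form $v=(1-\zeta)u$, extended by zero to $X$, satisfies $\opa v\in L^2(X)$.
It therefore belongs to the domain of the minimal closed realization $\opa_c$ on
$V$ (see \cite[Lemma 2.4]{LS} and \cite{LT}). The conjugate linear Hodge operator
$\star$ maps $\Dom\opa_c$ onto $\Dom\opa^*$ and exchanges $\opa$ and $\vartheta$ up
to sign \cite{CS}. Thus $\star v$ is an $E^*$-valued $(n,n-r+1)$-form in
$\Dom\opa\cap\Dom\opa^*$, with bounded graph norm, which vanishes on a fixed
neighborhood of $\{\rho=a\}$. Along $\{\rho=b\}$ the Levi form of $\partial V$ has
at least $n-r\geq r-1$ positive eigenvalues, so $Z(n-r+1)$ holds. Theorem \ref{Z}
bounds $\star v$, and hence $v$, in $W^{1/2}$.
\end{proof}

\begin{prop}\label{closed}
For every $c\geq0$, the space $\bc_c(X)$ is closed in $\ec^r(X)$.
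\end{prop}
\begin{proof}
We first observe that each element of $\bc_c(X)$ has a smooth primitive vanishing
on $U_{c+1}$. Indeed, if $\opa w=0$ on $U_c$ and $w=0$ on some $U_{c'}$, then
$w=\opa g$ on $U_c$ by \eqref{inv}. We may then replace $w$ by
$w-\opa(\theta g)$, where $\theta$ is smooth, supported in $U_c$ and equal to $1$
on $U_{c+1}$.

Let $f$ belong to the closure of $\bc_c(X)$. Then $f=0$ on $U_c$. Fix a regular
value $b>c+1$ and regular values $-1>a_0>a_1>\cdots$ tending to $-2$. By the
observation above and Lemma \ref{mixed}, the equation $Tw=f$ has a solution in
$L^{r-1}_{a_\nu,b}$ for each $\nu$. Let $A_\nu$ be the set of its solutions modulo
the range of $T$. By the same lemma, $A_\nu$ is a nonempty affine space of finite
dimension.

Restriction gives affine maps $A_\mu\to A_\nu$ for $\mu\geq\nu$. For fixed $\nu$,
their images decrease with $\mu$, so they stabilize. The stable image in
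$A_{\nu+1}$ maps onto the stable image in $A_\nu$. We can therefore choose
solutions $w_\nu\in L^{r-1}_{a_\nu,b}$ with compatible classes.

We modify them successively, for $\nu=1,2,\dots$, without changing these classes.
On $U_{a_\nu}$ write $w_{\nu+1}-w_\nu=Tg_\nu$ with $g_\nu\in L^{r-2}_{a_\nu,b}$.
Replace $w_{\nu+1}$ by $w_{\nu+1}-\opa(\theta_\nu g_\nu)$, where $\theta_\nu$ is
smooth, supported in $U_{a_\nu}$ and equal to $1$ on $U_{a_{\nu-1}}$. Then
$w_{\nu+1}=w_\nu$ on $U_{a_{\nu-1}}$. These forms glue to a locally square
integrable form $w$ on $X$ such that $\opa w=f$ and $w=0$ on $U_b$.

Finally, apply \eqref{param} on $X$, with kernels supported in
$\{(x,x')~|~|\rho(x)-\rho(x')|<1\}$. The form $w-\opa Pw=Pf+Rw$ is a smooth
primitive of $f$ that vanishes on $U_{b+1}$. Hence $f\in\bc_c(X)$.
\end{proof}

\subsection{The separation criterion}

Fix a smooth function $\chi$ on $X$ equal to $0$ on $\{\rho\leq1/3\}$ and to $1$ on
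$\{\rho\geq2/3\}$. Put $\bc=\bc_1(X)$ and
$$\nc=\{f\in\opa\ec^{r-1}(X)~|~f=0\hbox{ on }U_1\},$$
so that $\bc\subset\nc$. Consider the continuous map
$$\delta:Z^{r-1}(U)\to\nc,\qquad\delta h=\opa(\chi h)=\opa\chi\wedge h.$$

\begin{lem}\label{coker}
The map $\delta$ induces a linear bijection from the cokernel of
$H^{r-1}(X,E)\to H^{r-1}(U,E)$ onto $\nc/\bc$.
\end{lem}
\begin{proof}
Suppose that $h=H+\opa g$ on $U$, with $H\in Z^{r-1}(X)$. Then
$\chi h-H-\opa(\chi g)$ is a primitive of $\delta h$ that vanishes on $U_1$. Hence
$\delta h\in\bc$, and the induced map is well defined.

Suppose that $\delta h=\opa w$, with $w=0$ on $U_c$ for some $c\geq1$. Then
$H=\chi h-w$ belongs to $Z^{r-1}(X)$ and equals $h$ on $U_c$. By \eqref{inv}, the
forms $H$ and $h$ have the same class on $U$. This proves injectivity.

Let $f=\opa u\in\nc$. The form $u$ is closed on $U_1$. By \eqref{inv}, we have
$u=h+\opa g$ on $U_1$, with $h\in Z^{r-1}(U)$. If $\theta$ is smooth, supported in
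$U_1$ and equal to $1$ on $U_2$, then $u-\chi h-\opa(\theta g)$ is a primitive of
$f-\delta h$ that vanishes on $U_2$. This proves surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
\emph{Sufficiency.} Assume (a) and (b). By Proposition \ref{closed} and Lemma
\ref{coker}, $\nc$ is the sum of a closed subspace and a finite dimensional one.
It is therefore closed in $\ec^r(X)$.

Suppose that $\opa u_\nu\to f$ in $\ec^r(X)$. By (a) and the open mapping theorem,
there is a convergent sequence $v_\nu\to v$ in $\ec^{r-1}(U)$ such that
$\opa v_\nu=\opa u_\nu$ on $U$. The forms $\opa(u_\nu-\chi v_\nu)$ belong to $\nc$
and converge to $f-\opa(\chi v)$. This limit belongs to $\nc$, so $f$ is exact.

\medskip
\emph{Necessity of (b).} Assume from now on that $H^r(X,E)$ is Hausdorff. Then
$\nc$ is closed, and $\nc/\bc$ is a Fr\'echet space by Proposition \ref{closed}.
Let $P$ and $R$ satisfy \eqref{param} on $U$. The operator
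$$S:\ec^{r-1}(U)\to\ec^r(X),\qquad Su=\opa\chi\wedge Ru,$$
has a smooth kernel with compact support. Hence there is a compact set
$K\subset U$ such that $S$ maps every set bounded for the seminorm
$\|\cdot\|_{L^2(K)}$ to a relatively compact subset of $\ec^r(X)$.

For $h\in Z^{r-1}(U)$ we have $Rh=h-\opa Ph$. Thus $Sh=\delta Rh$ lies in $\nc$
and is congruent to $\delta h$ modulo $\bc$. By Lemma \ref{coker}, the map
$Z^{r-1}(U)\to\nc/\bc$ induced by $S$ is surjective, and therefore open. The image
of $\{\|h\|_{L^2(K)}<1\}$ is then a relatively compact neighborhood of zero. It
follows that $\nc/\bc$ is finite dimensional, which is (b).

\medskip
\emph{Necessity of (a).} Consider the Fr\'echet space
$\qc=\ec^{r-1}(U)/Z^{r-1}(U)$. We claim that if $\opa u_\nu$ converges in
$\ec^r(U)$ and $\|u_\nu\|_{L^2(K)}$ is bounded, then a subsequence of $(u_\nu)$
converges in $\qc$.

The form $v_\nu=u_\nu-\opa Pu_\nu=P\opa u_\nu+Ru_\nu$ has the same class in $\qc$
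as $u_\nu$. After passing to a subsequence,
$$\opa\chi\wedge v_\nu=\opa\chi\wedge P\opa u_\nu+Su_\nu$$
converges in $\ec^r(X)$. Hence $\opa(\chi v_\nu)$ converges in $\ec^r(X)$, and
$\opa((1-\chi)v_\nu)$ converges in $\ec^r(U)$.

Since $\opa\ec^{r-1}(X)$ is closed, the open mapping theorem shows that
$\chi v_\nu$ converges modulo $Z^{r-1}(X)$. Its restriction to $U$ therefore
converges in $\qc$. For the other term, note that $U$, with the function $\rho-2$,
is itself concave-convex of type $r$, because an $r$-convex function is
$(n-r)$-convex when $r\leq n/2$. The forms $\opa((1-\chi)v_\nu)$ lie in the
corresponding space $\bc_0(U)$, which is closed by Proposition \ref{closed}. The
open mapping theorem, applied to the surjection
$\opa:\opa^{-1}(\bc_0(U))\to\bc_0(U)$, shows that $(1-\chi)v_\nu$ converges in
$\qc$. This proves the claim.

Let $N$ be the continuous seminorm on $\qc$ induced by $\|\cdot\|_{L^2(K)}$, and
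suppose that $\opa u_\nu\to f$ in $\ec^r(U)$. If $N(u_\nu)\to\infty$, we apply the
claim to suitable representatives of the classes of $u_\nu/N(u_\nu)$. We obtain a
limit $u\in\qc$ with $N(u)=1$ and $\opa u=0$, which is impossible. So $N(u_\nu)$
is bounded along a subsequence, and the claim gives $u\in\qc$ with $\opa u=f$.
This proves (a).
\end{proof}

Conditions (a) and (b) are stable under pull-back, which gives the following
separation theorem. The case of an open embedding is that of ends which can be
filled in.

\begin{cor}\label{map}
Let $(X,\rho)$ and $(X',\rho')$ be $n$-dimensional concave-convex manifolds of
type $r\leq n/2$, and let $E'$ be a holomorphic vector bundle on $X'$. Let
$\phi:X\to X'$ be a holomorphic map which sends $\{\rho>0\}$ biholomorphically
onto $\{\rho'>0\}$. If $H^r(X',E')$ is Hausdorff, in particular if $X'$ has no
concave end, then $H^r(X,\phi^*E')$ is Hausdorff.
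\end{cor}
\begin{proof}
By Theorem \ref{criterion}, conditions (a) and (b) hold for $X'$. Condition (a) is
the same for both manifolds. Every class on $\{\rho'>0\}$ that extends to $X'$
pulls back to a class that extends to $X$, so (b) also holds for $X$.
\end{proof}

For functions, a finite dimensional obstruction to extension has to vanish.

\begin{cor}\label{hartogs}
Let $X$ be a connected concave-convex manifold of type $1$ and dimension $n\geq3$.
Then $H^1(X,\oc)$ is Hausdorff if and only if every holomorphic function on $U$
extends holomorphically to $X$. In particular, it is not Hausdorff if $X$ has more
than one convex end.
\end{cor}
\begin{proof}
The extension property implies separation by Theorem \ref{criterion}. Conversely,
suppose that $H^1(X,\oc)$ is Hausdorff. We may assume that $U\neq\emptyset$. Then
$A=\oc(X)$ is a subalgebra of finite codimension in $\oc(U)$. Since $n\geq3$ and
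$\rho$ is strictly plurisubharmonic on $U$, the manifold $U$ is the complement of
a compact set in a Stein space \cite{Ro,AS}. Thus $\oc(U)$ and $A$ are infinite
dimensional. The action of $A$ on the finite dimensional space $\oc(U)/A$ has a
nonzero kernel, so there is $g\in A\setminus\{0\}$ with $g\,\oc(U)\subset A$.

Let $h\in\oc(U)$, and let $g_j\in A$ extend $gh^j$. By the identity theorem, the
meromorphic function $\wt h=g_1/g$ satisfies $g\wt h^j=g_j$ for all $j\geq1$. It
therefore has no polar divisor, and it is a holomorphic extension of $h$.

If $U$ is disconnected, a function on $U$ that is locally constant but not
constant does not extend.
\end{proof}

\section{Concave-convex manifolds with non-Hausdorff cohomology}\label{s2}

In this section $1\leq r\leq n/2$. We put
$$k=r-1\geq0,\qquad m=n-2r+1\geq1,$$
so that $n=2k+1+m$.

\subsection{Construction}

Let $B=(\cb/\zb[i])^{2k}$, which is a point when $k=0$. On $\cb^{2k}$ consider the
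Hermitian forms
$$H_1(x)=\sum_{j=1}^k\big(|x_j|^2-|x_{k+j}|^2\big),\qquad
H_2(x)=2\re\sum_{j=1}^kx_j\overline{x_{k+j}}.$$
For real $s$ and $t$, the matrix of $sH_1+tH_2$ consists of $k$ blocks
$\left(\begin{smallmatrix}s&t\\t&-s\end{smallmatrix}\right)$, with eigenvalues
$\pm\sqrt{s^2+t^2}$. Hence
\begin{equation}\label{pencil}
sH_1+tH_2\hbox{ has signature }(k,k)\hbox{ whenever }(s,t)\neq(0,0).
\end{equation}
The matrices of $H_1$ and $H_2$ have integer entries. By the Appell--Humbert
theorem \cite[\S2]{Mu}, there are Hermitian holomorphic line bundles $L_1$, $L_2$
on $B$ with the following property: in flat coordinates $x$ centered at any given
point of $B$, the bundle $L_i$ has a local holomorphic frame of squared norm
$e^{-\pi H_i(x)}$.

Let $Y$ be the total space of $L_1\oplus L_2^{\oplus m}$. It has dimension $n$. We
denote its fiber variables by $y$ and $z=(z_1,\dots,z_m)$, and their Hermitian
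norms by $\|y\|$ and $\|z\|$. Put
$$\psi=\|y\|^2+\|z\|^2,\qquad\Sigma=\{\|y\|=\|z\|=1\}.$$
The set $\Sigma$ is a compact real submanifold of codimension two. Where $y\neq0$
and $z\neq0$, we also put
$$s=\log\|y\|^2,\qquad t=\log\|z\|^2,\qquad\varphi=s^2+t^2.$$

\begin{lem}\label{levi}
The function $\psi$ is $r$-convex where $\psi>0$, and the function $\varphi$ is
$(n-r)$-convex where $\varphi>0$.
\end{lem}
\begin{proof}
We compute over $x=0$ in the frames above, where $\|y\|^2=|y|^2e^{-\pi H_1(x)}$ and
$\|z\|^2=|z|^2e^{-\pi H_2(x)}$. The Levi form of $\psi$ on a vector
$(\dot x,\dot y,\dot z)$ is
$$|\dot y|^2+|\dot z|^2-\pi\big(|y|^2H_1+|z|^2H_2\big)(\dot x).$$
By \eqref{pencil} it has $1+m+k=n-r+1$ positive eigenvalues.

On a vector of the form $(\dot x,\lambda y,\mu z)$, with $\lambda,\mu\in\cb$, we
have $\partial s=\lambda$ and $\partial t=\mu$. The Levi forms of $s$ and $t$ on
this vector are $-\pi H_1(\dot x)$ and $-\pi H_2(\dot x)$. Hence that of $\varphi$
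is
$$2|\lambda|^2+2|\mu|^2-2\pi\big(sH_1+tH_2\big)(\dot x).$$
By \eqref{pencil} it is positive definite on a subspace of dimension $k+2=r+1$.
\end{proof}

On $\{\varphi\leq1\}$ we have $\psi\leq2e<6$. We can therefore choose a smooth
function $\rho$ on $Y\setminus\Sigma$, depending only on $(\|y\|^2,\|z\|^2)$, such
that
$$\rho=\varphi-2\ \hbox{ on }\{0<\varphi\leq1\},\qquad
\rho=\psi-6\ \hbox{ on }\{\psi\geq6\},$$
and $-1<\rho<0$ elsewhere. It is a proper map to $(-2,+\infty)$. By Lemma
\ref{levi}, it makes $Y\setminus\Sigma$ a concave-convex manifold of type $r$.

The smooth function
$$F=(\|y\|^2-1)+i(\|z\|^2-1)$$
vanishes exactly on $\Sigma$. Consider the unramified double covering
$$\wt X=\{(v,\omega)\in(Y\setminus\Sigma)\times\cb~|~\omega^2=F(v)\},$$
with the complex structure pulled back from $Y$. Let $\iota$ be the involution
$(y,z)\mapsto(-y,z)$ of $Y$. Then $\tau(v,\omega)=(\iota v,-\omega)$ is a
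holomorphic involution of $\wt X$ without fixed points. We define
$$X=\wt X/\tau.$$
The function $\rho$ lifts to $\wt X$ and descends to $X$, which is thus
concave-convex of type $r$.

The map $(s,t)$ makes $\{0<\varphi<1\}$ a bundle over the punctured disc with
compact connected fibers, and $F$ has winding number one around the puncture. The
part of $\wt X$ above this set is therefore connected. As $Y\setminus\Sigma$ is
connected, $X$ is connected, and it has exactly one concave end.

On $W=\{\psi>6\}\subset Y$ we have $\re F+\im F=\psi-2>0$, so the principal square
root of $F$ is smooth there. The covering has the two holomorphic sections
$j_\pm(v)=(v,\pm\sqrt{F(v)})$ over $W$, and
\begin{equation}\label{sheets}
j_-=\tau\circ j_+\circ\iota.
\end{equation}
In particular $\tau$ exchanges the two sheets, and $j_+$ induces a biholomorphism
from $W$ onto $U=\{\rho>0\}\subset X$. We identify these two manifolds. Since $W$
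is connected, $X$ has exactly one convex end.

When $r=1$, we have $Y=\cb^n$ and $\Sigma=S^1\times S^{2n-3}$, and $W$ is the
exterior of a ball. In that case the functions $y,y^3,y^5,\dots$ on $U$ change
sign when they are continued along a suitable loop in $X$. We now extend this
observation to cohomology classes of degree $k$.

\subsection{Periods}

Fix $p$ with $0\leq p\leq n$. The open set $Y^*=\{yz_1\cdots z_m\neq0\}$ is a
principal bundle over $B$ with group $G=(\cb^*)^{1+m}$. For
$\xi=(\xi_0,\dots,\xi_m)\in(0,+\infty)^{1+m}$, the set
$$C_\xi=\{\|y\|=\xi_0,\ \|z_1\|=\xi_1,\ \dots,\ \|z_m\|=\xi_m\}\subset Y^*$$
is a torus bundle over $B$. It is a compact oriented manifold of real dimension
$4k+1+m=n+2k$.

\begin{lem}\label{dual}
For each integer $a\geq1$ there are a smooth $\opa$-closed $(p,k)$-form $\alpha_a$
on $Y$ and a smooth $\opa$-closed $(n-p,k)$-form $\Psi_a$ on $Y^*$ such that
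$\iota^*\alpha_a=(-1)^a\alpha_a$ and, for every $\xi$,
$$\int_{C_\xi}\alpha_b\wedge\Psi_a=
\begin{cases}1&\hbox{if }a=b,\\0&\hbox{if }a\neq b.\end{cases}$$
\end{lem}
\begin{proof}
For $w\in\zb^{1+m}$, let $\ac^p_w$ be the sheaf on $B$ whose sections over an open
set $O$ are the holomorphic $p$-forms $\eta$ on $Y^*|_O$ such that
$g^*\eta=g^w\eta$ for all $g\in G$. It is locally free of rank $\binom np$. A local
basis is obtained by multiplying the monomial $y^{w_0}z_1^{w_1}\cdots z_m^{w_m}$ by
the exterior products of $p$ of the forms
$$dx_1,\dots,dx_{2k},\quad\frac{dy}y,\quad\frac{dz_1}{z_1},\dots,\frac{dz_m}{z_m}.$$
The exterior product is a perfect pairing
$\ac^p_w\otimes\ac^{n-p}_{-w}\to\ac^n_0$. Multiplication by
$\frac{dy}y\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}$ identifies the
canonical bundle of $B$ with $\ac^n_0$.

Take $w=(a,1,\dots,1)$. The forms $dx_j$ are globally defined, and a change of
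frames in $L_1$ and $L_2$ modifies the logarithmic differentials by forms coming
from $B$. The filtration of $\ac^p_w$ by the number of factors $dx_j$ therefore has
graded pieces which are direct sums of copies of the line bundle
$\Lambda=L_1^{-a}\otimes L_2^{-m}$. The Hermitian form of $\Lambda$ is
$-aH_1-mH_2$, of signature $(k,k)$ by \eqref{pencil}. The index theorem for
nondegenerate line bundles on abelian varieties \cite[\S16]{Mu} gives
$$H^j(B,\Lambda)=0\ \hbox{ for }j\neq k,\qquad H^k(B,\Lambda)\neq0.$$
The long exact sequences of the filtration then show that $H^k(B,\ac^p_w)\neq0$.

By Serre duality on $B$, there are smooth $\opa$-closed $(0,k)$-forms $\alpha_a$
and $\Psi_a$, with values in $\ac^p_w$ and $\ac^{n-p}_{-w}$ respectively, whose
product is a form $\gamma$ of top degree on $B$ with $\int_B\gamma\neq0$. We regard
them as $\opa$-closed forms on $Y^*$, of bidegrees $(p,k)$ and $(n-p,k)$. All the
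entries of $w$ are at least $1$, so the monomial cancels the logarithmic poles and
$\alpha_a$ extends smoothly to $Y$. We have $\iota^*\alpha_a=(-1)^a\alpha_a$
because $\iota=(-1,1,\dots,1)\in G$. Integration along the fibers gives
$$\int_{C_\xi}\alpha_a\wedge\Psi_a=\pm(2\pi i)^{1+m}\int_B\gamma\neq0,$$
and we normalize $\Psi_a$ to make this number equal to $1$.

Finally, the rotation $y\mapsto e^{i\theta}y$ preserves the oriented manifold
$C_\xi$ and multiplies $\alpha_b\wedge\Psi_a$ by $e^{i(b-a)\theta}$. The integral
therefore vanishes when $a\neq b$.
\end{proof}

\begin{prop}\label{infinite}
The classes of $\alpha_1,\alpha_3,\alpha_5,\dots$ are linearly independent in the
cokernel of the restriction map $H^{p,k}(X)\to H^{p,k}(U)$.
\end{prop}
\begin{proof}
Let $\alpha=\sum c_a\alpha_a$ be a finite sum over odd integers $a$, and suppose
that its class on $U$ extends to $X$. Lifting an extension to $\wt X$, we get a
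$\tau$-invariant $\opa$-closed $(p,k)$-form $\beta$ such that
$j_+^*\beta=\alpha+\opa g$ on $W$ for some smooth form $g$. By \eqref{sheets},
$$j_-^*\beta=\iota^*j_+^*\beta=-\alpha+\opa\iota^*g.$$

Choose a smooth closed path $\xi:[0,1]\to(0,+\infty)^{1+m}$, with $|\xi(0)|^2>6$,
such that the plane curve $(\xi_0^2,\ \xi_1^2+\dots+\xi_m^2)$ avoids the point
$(1,1)$ and winds once around it. Put $C=C_{\xi(0)}\subset W$. Multiplying the
fiber variables by the positive numbers $\xi_j(\theta)/\xi_j(0)$ gives a smooth map
$$\Phi:[0,1]\times C\to Y^*\setminus\Sigma,$$
where $\Phi(\theta,\cdot)$ sends $C$ onto $C_{\xi(\theta)}$ and is the inclusion for
$\theta=0$ and $\theta=1$. The function $F\circ\Phi$ depends only on $\theta$ and
winds once around $0$. Hence $\Phi$ lifts to a homotopy in $\wt X$ from $j_+|_C$ to
$j_-|_C$.

On the part of $\wt X$ above $Y^*\setminus\Sigma$, the form $\beta\wedge\Psi_a$ is
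$\opa$-closed of bidegree $(n,2k)$, so it is $d$-closed. By Stokes' formula,
$$\int_Cj_+^*\beta\wedge\Psi_a=\int_Cj_-^*\beta\wedge\Psi_a.$$
For reasons of bidegree, $\opa g\wedge\Psi_a=d(g\wedge\Psi_a)$, so this form has
integral zero over $C$. The same holds with $\iota^*g$ in place of $g$. By Lemma
\ref{dual}, the equality above reads $c_a=-c_a$. Thus all the $c_a$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
The manifold $X$ is connected and concave-convex of type $r$, with one end of each
kind. For $r=1$ its convex end is the exterior of a ball. Since $k=r-1$,
Proposition \ref{infinite} shows that condition (b) of Theorem \ref{criterion}
fails for the bundle of holomorphic $p$-forms. Hence $H^{p,r}(X)$ is not Hausdorff.
The construction of $X$ does not depend on $p$.
\end{proof}

We close with two remarks. First, separation is not preserved by finite unramified
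coverings. Indeed, $H^{p,r}(Y\setminus\Sigma)$ is Hausdorff by Corollary \ref{map},
applied to the inclusion into the $r$-convex manifold $Y$. The cohomology of its
double covering $\wt X$ contains that of $X$ as a topological direct summand, so
$H^{p,r}(\wt X)$ is not Hausdorff.

Second, neither condition can be dropped from Theorem \ref{criterion}. Our examples
fail (b), but they satisfy (a), as one sees by applying the theorem to $Y$. In
Rossi's corona $\rho$ is strictly plurisubharmonic everywhere, so (b) holds by
Theorem \ref{AG}(i), and it is (a) that fails.

\end{document}
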